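# The Edit Distance to $k$-Subsequence Universality in Linear Time, and the Complexity of Deletions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A word over an alphabet of size $\sigma$ is $k$-subsequence universal if it contains every word of length $k$ as a subsequence. Day et al. compute in $O(nk)$ time how many insertions, deletions, or substitutions bring the universality index of a word of length $n$ to $k$. We show that the edit distance to the set of $k$-universal words can be computed in optimal $O(n)$ time, for every $\sigma$ and every $k\le n$. Raising the index by substitutions alone takes $O(n\log k)$ time, and linear time unless $k$ is close to $n/\sigma$. For lowering the index, we give a deterministic $\tilde O(n\sigma^2)$-time algorithm and a randomised $\tilde O(n^{3/2})$-time algorithm. A reduction from triangle detection shows that the exponent $3/2$ is conditionally optimal for algorithms that avoid fast matrix multiplication.

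## 1 Introduction

A subsequence of a word $w$ is a word that remains when some positions of $w$ are erased. If every word of length $k$ over the alphabet $\Sigma$ arises in this way, then $w$ is *$k$-universal*. The largest such $k$ is the *universality index* $\iota(w)$. The $k$-universal words form a class of Simon's congruence [17], and Hébrard's arch factorisation [10] describes their structure.

Day, Fleischmann, Kosche, Koß, Manea and Siemer [7] asked how many edit operations are needed to move the index of a word to a prescribed value $k$. They observed that insertions are optimal for raising the index and deletions for lowering it, and they also studied substitutions on their own. All their algorithms take $O(nk)$ time, which is quadratic in the worst case; the survey [11] reports the same bounds. They obtained linear time for insertions into binary words, and asked whether $O(nf(\sigma))$ time is possible for each operation, where $\sigma=|\Sigma|$.

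The insertion problem is an instance of choosing a given number of points that hit as many intervals as possible. Chrobak et al. [5] and Damaschke [6] treated that problem by dynamic programming. Brank and Hočevar [2] prove that its optimum is concave in the number of points and apply Lagrangian relaxation, a method also known from shortest paths with Monge weights [1]. A binary search for the multiplier then gives $O(n\log\sigma)$ time for insertions, and we regard this as the bound to beat. For deletions we know of no earlier improvement on $O(nk)$.

**Our results.** We prove the following bounds, where $\tilde O$ hides factors polylogarithmic in $n$ and $r=\lfloor n/\sigma\rfloor-k+1$.

| Task | Bound in [7] | This paper |
|---|---|---|
| Raise the index by insertions (or arbitrary edits) | $O(nk)$ | $O(n)$, Theorem 2 |
| Lower it by deletions or substitutions (or arbitrary edits) | $O(nk)$ | $\tilde O(n\sigma^2)$, and $\tilde O(n^{3/2})$ randomised, Theorem 3 |
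| Raise it by substitutions | $O(nk)$ | $O(n\log(2+k/r))$, Theorem 5 |

This answers the question of [7] for insertions with a constant function $f$, and for the other two operations up to logarithmic factors.

One might hope for near-linear time in the second row for all alphabets. Theorem 4 shows that an $O(n^\gamma)$-time algorithm would detect triangles in $N$-vertex graphs in $O(N^{2\gamma})$ time. Hence, under the combinatorial Boolean matrix multiplication conjecture, the exponent $3/2$ cannot be lowered without fast matrix multiplication.

For raising the index, we replace the binary search by a prune-and-search procedure that discards a constant fraction of the intervals in every round. For lowering it, Lagrangian relaxation is not exact, but it confines an optimal solution to a narrow band, which we search with Boolean convolutions. Bringmann and Cassis [3] use near-convexity in a similar way for knapsack. We also use random hitting sets for paths, as in Ullman and Yannakakis [18], and the bucketing idea of Matoušek's dominance algorithm [12]. The lower bound builds on a graph construction of Potechin and Shallit [15].

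## 2 Preliminaries

We write $[i:j]=\{i,\dots,j\}$ and $\mathbb N_0=\{0,1,\dots\}$. For a word $v$, $\operatorname{alph}(v)$ is its set of letters and $|v|_a$ is the number of occurrences of $a$ in it. The input is a word $w$ of length $n$ with $\operatorname{alph}(w)=\Sigma=[1:\sigma]$ and $\sigma\ge2$. Universality always refers to $\Sigma$. For $i\in[0:n]$, *boundary* $i$ is the place after the first $i$ letters of $w$.

**Theorem 1** ([10], see [7]). *For $k\ge1$, a word is $k$-universal if and only if it is a concatenation of $k$ factors that each contain all letters of $\Sigma$. Every word of index $q$ can be written as $v_0c_1v_1\cdots c_qv_q$, where the $c_i$ are letters and each $v_i$ misses some letter of $\Sigma$.*

In particular, $\iota(w)\le n/\sigma$, and one edit operation changes the index by at most $1$. The index is computable in $O(n)$ time by a greedy scan.

**Definition 1.** Let $\operatorname{ins}(w,k)$, $\operatorname{del}(w,k)$ and $\operatorname{sub}(w,k)$ be the least number of insertions, deletions and substitutions, respectively, that turn $w$ into a word of index $k$.

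Since the index moves in steps of at most $1$, we may read "index $k$" as "at least $k$" when $k\ge\iota(w)$, and as "at most $k$" when $k\le\iota(w)$.

**General algorithmic framework.** As in [7], we use the unit-cost RAM with logarithmic word size. Weighted medians can be found in linear time. Polynomials of degree $D\le n^{O(1)}$ with $O(\log n)$-bit coefficients can be multiplied in $\tilde O(D)$ time by the fast Fourier transform. We also use the interval union-find structure, in the following form.

**Lemma 1** ([8]). *Start with the set $[1:d]$. An online sequence of $q$ operations, each removing an element or asking for the largest remaining element not exceeding a given number, can be executed in $O(d+q)$ time.*

## 3 Toolbox

We develop tools on intervals, for raising the index, and tools on walks, for lowering it.

### 3.1 The Tools

An *interval system* consists of points $1,\dots,d$ with capacities $\kappa(t)\in\mathbb N_0$, and nonempty intervals $I_1,\dots,I_m\subseteq[1:d]$. The interval $I_i$ comes in $\nu_i\ge1$ *copies*, and $W=\sum_i\nu_i$. All numbers fit into $O(1)$ memory words.

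For $\lambda\in\mathbb N_0$, a *$\lambda$-packing* is a set of copies that covers each point $t$ at most $\kappa(t)+\lambda$ times. Let $A(\lambda)$ be the largest size of a $\lambda$-packing. For $s\in\mathbb N_0$, let $H(s)$ be the largest number of copies that can be hit by at most $s$ points, and let
$$\operatorname{opt}(s)=\max_{\lambda\in\mathbb N_0}\bigl(A(\lambda)-s\lambda\bigr).$$

The first lemma is a standard duality, of the same kind as the Greene–Kleitman theorem [9].

**Lemma 2.** *The function $A$ is concave. If all capacities are $0$, then $H(s)=W-\operatorname{opt}(s)$.*

*Proof.* A $0/1$ matrix whose rows have consecutive ones is totally unimodular. It remains so after transposing it, negating rows, or appending unit rows or columns. Linear programs with such a matrix, integer data and finite optimum have integer optimal solutions [16, Chapter 19]. Thus $A(\lambda)$ is the value of a linear maximisation problem whose right-hand side is affine in $\lambda$, and so it is concave.

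Likewise, $W-H(s)$ is the value of
$$\min\Bigl\{\sum_i\nu_iz_i \;:\; z_i+\sum_{t\in I_i}x_t\ge1\ \ \forall i,\quad \sum_tx_t\le s,\quad x,z\ge0\Bigr\}.$$
The dual program is
$$\max\Bigl\{\sum_iy_i-s\lambda \;:\; \sum_{i:\,t\in I_i}y_i\le\lambda\ \ \forall t,\quad 0\le y\le\nu,\quad\lambda\ge0\Bigr\}.$$
It has an integer optimal solution, so its value is $\operatorname{opt}(s)$ when $\kappa=0$. ∎

Order the intervals by their right ends, breaking ties by index. The *greedy $\lambda$-packing* scans the copies in this order and accepts each one that still fits. Let $y^\lambda_i$ be the number of accepted copies of $I_i$. For uniform capacities this is the algorithm of [4, 20]. Item 3 below is an analogue of the inclusion property of optimal paging [13].

**Lemma 3.** *For every $\lambda\in\mathbb N_0$:*

1. *The greedy $\lambda$-packing has size $A(\lambda)$.*
2. *The vector $y^\lambda$ can be computed in $O(m+d)$ time.*
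3. *We have $y^\lambda\le y^{\lambda+1}$ coordinatewise.*

*Proof.* 1. Take a maximum packing $O$ that agrees with the greedy decisions for as long as possible. The first disagreement, if there is one, is a copy $I\notin O$ that the greedy packing accepts. Adding $I$ to $O$ overloads some points; let $t$ be the leftmost one. Since $I$ fits together with the earlier copies, some later copy $J\in O$ contains $t$. It ends no earlier than $I$, so it contains all overloaded points. Exchanging $J$ for $I$ gives a maximum packing that agrees for longer, a contradiction.

2. For $e=1,\dots,d$ we process the intervals with right end $e$. For $z\le e$, let $R(z)$ be the smallest unused capacity on $[z:e]$. This is nondecreasing in $z$, so we can represent it by tokens on the points, with exactly $R(z)$ tokens on $[1:z]$. There are two updates.

- When $e$ is reached, its unused capacity is $\beta=\kappa(e)+\lambda$. Each old value $R(z)$ becomes $\min\{R(z),\beta\}$, and $R(e)=\beta$. So we put unboundedly many tokens on $e$ and then keep only the $\beta$ leftmost tokens.
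- A copy of $[x:e]$ is accepted if and only if there is a token on $[1:x]$. In that case $R(z)$ drops by $1$ for $z\ge x$, and becomes $\min\{R(z),R(x)-1\}$ for $z<x$. So we remove the rightmost token on $[1:x]$.

We store the size of the pile on each point and the total number of tokens, and we remove tokens in bulk. Each bulk removal either finishes the current point or interval, or empties a pile, which is never refilled. Lemma 1 finds the nearest nonempty pile, so the total time is $O(m+d)$.

3. Run the procedure for $\lambda$ and $\lambda+1$ side by side, with token multisets $T$ and $T'$. We claim that $T'$ is always $T$ plus at most one extra token. The first update preserves this, since it keeps the $\beta$ and the $\beta+1$ leftmost tokens, respectively.

Consider a copy of $[x:e]$. If $T$ has no token on $[1:x]$, then $T'$ can lose only its extra token. Otherwise both runs accept the copy. Either they remove tokens from the same point, or $T'$ loses its extra token and the token removed from $T$ becomes the new extra one. This proves the claim, and shows that each copy accepted for $\lambda$ is accepted for $\lambda+1$. ∎

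Put $y^\infty=\nu$ and $A(\infty)=W$. For $0\le\lambda_1<\lambda_2\le\infty$, the *slice* $[\lambda_1,\lambda_2]$ is the interval system with multiplicities $y^{\lambda_2}-y^{\lambda_1}$, whose capacities are the parts of $\kappa+\lambda_1$ left unused by $y^{\lambda_1}$. Intervals of multiplicity $0$ are dropped. A slice can be computed in $O(m+d)$ time and has the following properties, where primes refer to the slice.

- **(S1)** It has $A(\lambda_2)-A(\lambda_1)$ copies.
- **(S2)** Each of its intervals contains a point of capacity $0$. Otherwise the greedy $\lambda_1$-packing could be enlarged.
- **(S3)** If $A(\lambda)-s\lambda$ has a maximiser in $[\lambda_1,\lambda_2]$, then $\operatorname{opt}(s)=A(\lambda_1)-s\lambda_1+\operatorname{opt}'(s)$.

For (S3), note that $A(\lambda_1)+A'(\lambda)\le A(\lambda_1+\lambda)$ for all $\lambda$. The packing $y^{\lambda_1+\lambda}-y^{\lambda_1}$ gives equality when $\lambda\le\lambda_2-\lambda_1$.

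The next lemma is our main tool for raising the index.

**Lemma 4.** *The value $\operatorname{opt}(s)$ can be computed in $O(d+m\log(2+W/m))$ time. In particular, the time is $O(d+m)$ if all multiplicities are $1$.*

*Proof.* First pass to the slice $[0,\infty]$, so that (S2) holds. We describe a round that takes linear time and either finds the answer or passes, by (S3), to a slice with at most $3W/4$ copies. If $W=0$, the value is $0$.

*§ Preparation.* Cut the points at the ends of the intervals, and replace each part by a single point with the least capacity in that part. This preserves $A$ and (S2), and leaves at most $2m+1$ points.

Give each interval, and all its copies, an *anchor*: a point of capacity $0$ inside it. Let $\ell(I)$ be the number of copies whose anchor lies in $I$. Prefix sums yield all these numbers. Let $\mu\ge1$ be their weighted median, so that at least $W/2$ copies have $\ell\le\mu$ and at most $W/2$ copies have $\ell<\mu$.

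**Claim.** We have $A(2\mu)\ge W/2$, and $A(\lambda)\le W/2+\lambda W/\mu$ for all $\lambda$.

**Proof of the Claim.** Fix a point $t$, and consider the copies with $\ell\le\mu$ that contain $t$ and have their anchor at $t$ or to its right. The one with the rightmost anchor contains the anchors of all of them, so there are at most $\mu$ such copies. The same holds on the left of $t$. Hence the copies with $\ell\le\mu$ form a $2\mu$-packing.

A $\lambda$-packing covers each anchor at most $\lambda$ times, so the sum of $\ell$ over its copies is at most $\lambda W$. It therefore has at most $\lambda W/\mu$ copies with $\ell\ge\mu$, and at most $W/2$ others. □

*§ Pruning.* Let $\delta=\max\{1,\lfloor\mu/4\rfloor\}$, so that $14\delta\ge2\mu$. Let $\lambda^*$ be the smallest maximiser of $A(\lambda)-s\lambda$. By concavity, $\lambda^*>\lambda$ if and only if $A(\lambda+1)-A(\lambda)>s$. We test this for $\lambda=0,\delta,\dots,14\delta$, using Lemma 3.

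- If $\lambda^*>14\delta$, we pass to the slice $[14\delta,\infty]$. By the Claim it has at most $W/2$ copies.
- If $\lambda^*\le14\delta$ and $\delta=1$, we know $\lambda^*$ and stop.
- Otherwise we know an $i$ with $\lambda^*\in[i\delta,(i+1)\delta]$, and we pass to this slice. By concavity, the Claim and $\delta\le\mu/4$, it has at most $A(\delta)\le3W/4$ copies.

*§ Complexity.* After $i$ rounds there are at most $\min\{m,(3/4)^iW\}$ intervals, where $m$ and $W$ are the initial values. Summing over $i$ gives the stated bound. ∎

We now turn to the tools for lowering the index. A *walk* from boundary $x$ to boundary $y$ assigns a *state* $a_i\in\Sigma$ to each boundary $i\in[x:y]$, and declares some positions in $[x+1:y]$ to be *jumps*. At every other position $i$ it must have $a_i=a_{i-1}$, and it pays $1$ there if $w[i]=a_i$.

The *weight* of a walk is the pair $(j,c)$, where $j$ is its number of jumps and $c$, its *cost*, is the total it pays. A walk *fits* $(j,c)$ if it has at most $j$ jumps and cost at most $c$. A *full* walk goes from $0$ to $n$. Let $D(k)$ be the least cost of a full walk with at most $k$ jumps.

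**Lemma 5.** *If $k\le\iota(w)$, then $\operatorname{del}(w,k)=\operatorname{sub}(w,k)=D(k)$.*

*Proof.* A word has index at most $k$ if and only if it has a full walk that fits $(k,0)$. Indeed, a walk of cost $0$ must jump inside every factor that contains all letters. Conversely, a walk can jump at the letters $c_i$ of Theorem 1 and use a missing letter as its state on each $v_i$.

Given a walk on $w$, we can delete the letters it pays for, or replace them by different letters, and its cost becomes $0$. In the other direction, a walk of cost $0$ on an edited word gives a walk on $w$ with the same number of jumps that pays only at edited positions. ∎

For a parameter $\lambda\ge0$, the *price* of a weight $(j,c)$, or of a walk with this weight, is $c+\lambda j$. Let $\varphi(i)$ be the least price of a walk from $0$ to $i$. The function $\varphi$ is nondecreasing.

**Lemma 6.**

1. *Given $\lambda$, we can compute in $\tilde O(n)$ time all values $\varphi(i)$, and the number of jumps of one full walk of price $\varphi(n)$.*
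2. *Fix $x<y$, a state $a$ and $j\le7$, and consider the walks with at most $j$ jumps that start at $x$ in state $a$. In $\tilde O(y-x+\sigma)$ time we can compute their least cost up to each boundary in $[x:y]$, and up to $y$ for each final state. The same holds from right to left.*

*Proof.* For item 1, let $v[b]$ be the least price of a walk that reaches the current boundary in state $b$. To pass position $i$, compute $z=\lambda+\min_bv[b]$, increment $v[w[i]]$, and replace every $v[b]$ by $\min\{v[b],z\}$. A balanced tree with subtree minima and lazily propagated caps does this in $O(\log\sigma)$ time. Storing lexicographically ordered pairs (price, jumps) also gives the number of jumps.

For item 2, keep one array of costs for each bound $j'\in[0:j]$ on the jumps. For $j'\ge1$, cap array $j'$ by the previous minimum of array $j'-1$. ∎

**Lemma 7.** *Let $1\le k<\iota(w)$. In $\tilde O(n)$ time we can find a multiple $\lambda$ of $1/n$, with $1\le\lambda\le\lceil n/(\sigma k)\rceil\le2n/(\sigma k)$, that has the following property. If $P$ is a full walk that fits $(k,D(k))$, and $\pi(i)$ is the price of its prefix up to boundary $i$, then*
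$$\varphi(i)\le\pi(i)\le\varphi(i)+4\lambda\qquad\text{for all }i\in[0:n].$$

*Proof.* For the parameter $1-1/n$, a full walk of least price has cost $0$, since a paid position can be turned into a jump. So it has at least $\iota(w)>k$ jumps. For the parameter $\lceil n/(\sigma k)\rceil$ it has at most $k$ jumps, since staying on a rarest letter has price at most $n/\sigma$.

A binary search with Lemma 6 therefore finds $\lambda$ for which two full walks exist:

- $P^+$ has least price for $\lambda$ and at most $k$ jumps;
- $P^-$ has least price for $\lambda-1/n$ and more than $k$ jumps.

From now on prices refer to $\lambda$. Since $P^-$ has at most $n$ jumps, its price is at most $\varphi(n)+1$. We use the following observation.

$(*)$ If a full walk has price at most $\varphi(n)+e$, then its prefix up to $i$ has price at most $\varphi(i)+e+\lambda$.

This is clear for $i=n$. For $i<n$, replace the part up to $i+1$ by a walk of price $\varphi(i)$ followed by a jump at position $i+1$. The result has price at least $\varphi(n)$, which gives $(*)$.

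Let $Q_0=P^+$. For $i\in[1:n]$, let $Q_i$ follow $P^-$ up to boundary $i-1$, jump at position $i$, and then follow $P^+$. The number of jumps grows by at most $1$ from $Q_{i-1}$ to $Q_i$, and it exceeds $k$ for $Q_n$. So some $Q_i$ has exactly $k$ jumps. Its price is $\varphi(n)$ if $i=0$, and otherwise, by $(*)$, at most
$$(\varphi(i-1)+1+\lambda)+\lambda+(\varphi(n)-\varphi(i))\le\varphi(n)+3\lambda.$$
The walk $P$ has no more jumps and no larger cost than this $Q_i$. Applying $(*)$ to $P$ with $e=3\lambda$ finishes the proof. ∎

### 3.2 Examples

Take $w=\mathtt{bananaban}$, which has $\sigma=3$ and index $2$. The boundaries between consecutive occurrences of a letter form the intervals $[1:6]$ for $\mathtt b$; $[2:3]$, $[4:5]$, $[6:7]$ for $\mathtt a$; and $[3:4]$, $[5:8]$ for $\mathtt n$.

With capacities $0$, the greedy $1$-packing takes the intervals of $\mathtt a$. The $2$-packing adds those of $\mathtt n$, and the $3$-packing adds that of $\mathtt b$. So $A(0),\dots,A(3)$ are $0,3,5,6$, which gives $\operatorname{opt}(2)=1$ and $H(2)=5$.

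The full walk that is always in state $\mathtt b$ and jumps at position $1$ has weight $(1,1)$. Accordingly, deleting the second $\mathtt b$ lowers the index to $1$.

## 4 Edit Distance

### 4.1 Insertions

For each two consecutive occurrences $i<j$ of the same letter in $w$, we call the set of boundaries $[i:j-1]$ a *repetition interval*. There are $n-\sigma$ of them, and each boundary lies in at most $\sigma$.

Suppose that $k-1$ boundaries cut $w$ into possibly empty factors $v_1,\dots,v_k$ and hit $h$ repetition intervals. The number of factors containing a given letter is one more than the number of its intervals that are hit. Therefore
$$\sum_{i=1}^k\bigl(\sigma-|\operatorname{alph}(v_i)|\bigr)=(k-1)\sigma-h.\tag{1}$$

**Theorem 2.** *For $\iota(w)\le k\le n$, the number $\operatorname{ins}(w,k)$, which is the edit distance from $w$ to the set of $k$-universal words, can be computed deterministically in $O(n)$ time. For $k>n$ it equals $k\sigma-n$.*

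*Proof.* By Theorem 1, an optimal solution cuts $w$ into $k$ factors and inserts into each one the letters that it misses. Consider the system of repetition intervals on the points $[1:n-1]$, with capacities $0$ and multiplicities $1$. It can be built in $O(n)$ time. By (1) and Lemma 2,
$$\operatorname{ins}(w,k)=(k-1)\sigma-H(k-1)=k\sigma-n+\operatorname{opt}(k-1).$$
Lemma 4 computes the last term in $O(n)$ time. If $k>n$, all intervals can be hit, and the last term is $0$. ∎

### 4.2 Deletions

**Theorem 3.** *For $0\le k\le\iota(w)$, the number $\operatorname{del}(w,k)=\operatorname{sub}(w,k)$ can be computed*

1. *deterministically in $\tilde O(n\sigma^2)$ time, and*
2. *in $\tilde O(n^{3/2})$ time by a randomised algorithm that is correct with probability at least $1-1/n$.*

*Neither algorithm uses fast matrix multiplication.*

*Proof.* By Lemma 5 we must compute $D(k)$. Since $D(0)=\min_a|w|_a$ and $D(\iota(w))=0$, assume $1\le k<\iota(w)$. Compute $\lambda$ and $\varphi$ by Lemmas 6 and 7, and note that $k\lambda\le2n/\sigma$. For the analysis, fix a full walk $P$ that fits $(k,D(k))$.

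*§ General approach.* Cut $w$ into *cells* of $\sigma\lceil\lambda\rceil$ positions, the last one possibly shorter. There are $O(n/(\sigma\lambda))$ cells. Both ends of a cell count among its boundaries. Let $\varphi_u$ be the value of $\varphi$ at the left end of cell $u$.

Over one cell, $\varphi$ grows by at most $\lambda+\lceil\lambda\rceil\le3\lambda$, because a walk can jump to a rarest letter of the cell. By Lemma 7, every boundary $i$ of $u$ thus satisfies $0\le\pi(i)-\varphi_u\le7\lambda$.

Call a weight $(j,c)\in\mathbb N_0^2$ *$(u,v)$-admissible* if
$$j\le k\qquad\text{and}\qquad|c+\lambda j-(\varphi_v-\varphi_u)|\le7\lambda.$$
We obtain three facts.

- Every piece of $P$ from a boundary of $u$ to a boundary of $v$ has a $(u,v)$-admissible weight.
- For each $j$, only $O(\lambda)$ values of $c$ are admissible.
- If $u,\dots,v$ are $t$ consecutive cells, then admissible weights have $j\le7t$. In particular, $P$ has at most $7$ jumps in each cell.

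Given two sets of admissible weights with $j\le J$, each for a fixed pair of cells, their sumset can be computed in $\tilde O((J+1)\lambda)$ time. To do so, encode $(j,c)$ as $c+\lceil30\lambda\rceil j$. This map is additive and sends each set into a range of $O((J+1)\lambda)$ integers, so one polynomial multiplication gives the codes of all sums. The prices of the sums lie in a known interval of length $28\lambda<\lceil30\lambda\rceil-\lambda$, so each code determines its sum.

Both algorithms store only weights that some walk fits, and they retain the weights of the relevant pieces of $P$. Sums that are not admissible for the stretch of $w$ they describe are always discarded.

*§ Algorithm for item 1.* Build a balanced binary tree over the cells. Its nodes are called *blocks*. For each block $B$ and states $a,b$, we compute a set $T_B[a,b]$ of weights that are admissible for the first and last cell of $B$. Each of them is fitted by a walk across $B$ from state $a$ to state $b$. If $a$ and $b$ are the states of $P$ at the ends of $B$, the set contains the weight of $P$ on $B$.

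For a cell, we take all admissible weights that such a walk fits. By Lemma 6 this costs $\tilde O(\sigma^2\lambda)$ per cell. For $B=B_1B_2$, we take the admissible weights in
$$\bigcup_{e\in\Sigma}\bigl(T_{B_1}[a,e]+T_{B_2}[e,b]\bigr).$$
Both properties are preserved, so the least cost stored at the root is $D(k)$. A block of $t$ cells takes $\tilde O(\sigma^3t\lambda)$ time, so each level of the tree takes $\tilde O(n\sigma^2)$ time. This proves item 1.

*§ Algorithm for item 2: sampling.* If $k\le\sqrt n$, use the $O(nk)$-time algorithm of [7]. Otherwise $\sigma,\lambda<\sqrt n$. Let $M=\lceil\sqrt n\rceil$, and divide the cells into *groups* of $t=\lceil M/\lambda\rceil$ consecutive cells, the last one possibly smaller. Then $t\lambda=\Theta(M)$, and there are $O(\sqrt n/\sigma)$ groups. Build a balanced tree of blocks over each group.

Let $\eta=\lceil42\ln n\rceil$. Independently for each cell $u$, draw $\xi_u$ uniformly from $[1:n]$ and set $h(u)=\lfloor\eta n/\xi_u\rfloor$. Then $\mathbb E\,h(u)=O(\log^2n)$, and $\Pr[h(u)\ge J]\ge\min\{1,\eta/(2J)\}$ for $J\in[1:n]$.

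If $P$ has $J\ge1$ jumps in a block, they lie in at least $J/7$ cells. The probability that all these cells have $h<J$ is at most $e^{-\eta/14}\le n^{-3}$. There are fewer than $2n$ blocks, so the following event has probability at least $1-2/n^2$.

**(E)** Every block in which $P$ has $J\ge1$ jumps contains a cell $u$ in which $P$ jumps and which has $h(u)\ge J$.

For a block $B$, let $X_B=\lambda\sum_{u\subseteq B}h(u)$. If $B$ has $t'$ cells, then $\mathbb E\,X_B=\tilde O(\lambda t')$.

*§ The tables.* We rely on a *gluing* operation. Suppose that one walk ends at boundary $p-1$, and a second walk starts at a boundary $q\le p$ and passes through boundary $p$. We can follow the first, jump at position $p$, and continue with the second from boundary $p$. If the two walks fit $\alpha$ and $\beta$, the result fits $\alpha+\beta+(1,0)$.

Let $B$ be a block from boundary $x$ to boundary $y$, with first cell $f$ and last cell $l$. We keep tables $F_B[a,u,\alpha]$ and $G_B[b,u,\beta]$. Here $a,b$ are states and $u$ is a cell of $B$. The weight $\alpha$ is $(f,u)$-admissible, the weight $\beta$ is $(u,l)$-admissible, and both have at most $h(u)$ jumps. So there are $O(X_B)$ entries per state. An entry is either undefined or a position in $u$. We maintain two invariants.

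- **Soundness.** If $F_B[a,u,\alpha]=p$, then some walk from state $a$ at $x$ to boundary $p-1$ fits $\alpha$. If $G_B[b,u,\beta]=q$, then some walk from boundary $q$ to state $b$ at $y$ fits $\beta$.
- **Completeness, given (E).** Let $P$ jump at a position $p$ of $u$, and let $a,b$ be its states at $x,y$. If its piece from $x$ to $p-1$ has weight $\alpha$ and at most $h(u)$ jumps, then $F_B[a,u,\alpha]\ge p$. If its piece from $p$ to $y$ has weight $\beta$ and at most $h(u)$ jumps, then $G_B[b,u,\beta]\le p$.

For a single cell we store the largest sound position in each entry of $F$, and the smallest in each entry of $G$. Only $j\le7$ occurs, and least costs are monotone in the position. So Lemma 6 and binary search give these tables in $\tilde O(\sigma^2\lambda)$ time per cell, and $\tilde O(n\sigma)$ time in total.

*§ Merging two blocks.* Let $B=B_1B_2$. We describe $F_B$; the computation of $G_B$ is symmetric. Entries for cells of $B_1$ are copied from $F_{B_1}$. For a cell $u$ of $B_2$, each entry keeps the largest position offered to it in the following steps. Offers to nonexistent entries are ignored.

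1. For each $F_{B_2}[a,u,\gamma]=p$, offer $p$ to $F_B[a,u,\gamma+(0,|B_1|_a)]$.
2. For each state $b$ and each pair $G_{B_1}[b,v,\beta]=q$, $F_{B_2}[b,u,\gamma]=p$, put $(q,p)$ into a list $L[v,u,\beta+\gamma]$, provided that $\beta+\gamma$ is $(v,u)$-admissible and has at most $h(u)$ jumps. Sort each list by $q$ and compute the prefix maxima of $p$.
3. For each $F_{B_1}[a,v,\alpha]=p'$ and each list $L[v,u,\delta]$, find the largest $p$ among the pairs $(q,p)$ of the list with $q\le p'$. If it exists, offer it to $F_B[a,u,\alpha+\delta+(1,0)]$.

**Claim.** Merging preserves both invariants and takes $\tilde O(\sigma X_{B_1}X_{B_2})$ time.

**Proof of the Claim.** Step 1 is sound because a walk can stay in state $a$ across $B_1$. A pair $(q,p)$ in $L[v,u,\delta]$ is witnessed by a walk from $q$ to $p-1$ that fits $\delta$, obtained by concatenation in state $b$. Step 3 is then sound by gluing at $p'$, since $q\le p'\le p-1$.

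For completeness, let $P$ jump at a position $p$ of a cell $u$ of $B_2$, with at most $h(u)$ earlier jumps in $B$. If $P$ has no jump in $B_1$, step 1 offers a position at least $p$ to the required entry.

Otherwise take the cell $v$ that (E) provides for $B_1$, and a jump $p_0$ of $P$ in $v$. Let $z$ be the boundary between $B_1$ and $B_2$, and let $a,b$ be the states of $P$ at $x,z$. Let $\alpha,\beta,\gamma$ be the weights of $P$ from $x$ to $p_0-1$, from $p_0$ to $z$, and from $z$ to $p-1$. Both $\alpha$ and $\beta$ have at most $h(v)$ jumps, and $\beta+\gamma$ is $(v,u)$-admissible with at most $h(u)$ jumps. By induction,
$$G_{B_1}[b,v,\beta]\le p_0\le F_{B_1}[a,v,\alpha]\qquad\text{and}\qquad F_{B_2}[b,u,\gamma]\ge p.$$
So steps 2 and 3 offer a position at least $p$ to the required entry.

Step 2 handles $O(\sigma X_{B_1}X_{B_2})$ pairs. Step 3 makes $O(\sigma X_{B_1}X_{B_2})$ binary searches, since there are $O(X_{B_2})$ lists for each $v$. These steps dominate the time. □

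The variables $X_{B_1}$ and $X_{B_2}$ are independent. Merging blocks of $t_1$ and $t_2$ cells thus takes $\tilde O(\sigma\lambda^2t_1t_2)$ expected time. The products $t_1t_2$ sum to at most $\binom t2$ over a tree. So the tables of one group are built in $\tilde O(\sigma M^2)=\tilde O(\sigma n)$ expected time.

*§ Crossing a group.* We process the groups from left to right. For each state $a$ we keep a set $S[a]$ of admissible weights, each fitted by a walk from $0$ to the current boundary that ends in state $a$. Given (E), the weight of the prefix of $P$ lies in the set of its final state. Initially $S[a]=\{(0,0)\}$.

Let $B$ be the next group. For each of its cells $u$, sort the defined entries $F_B[\cdot,u,\cdot]$ and $G_B[\cdot,u,\cdot]$ together by position, with $G$-entries first in case of ties. Whenever $G_B[b,u,\beta]$ precedes $F_B[a,u,\alpha]$, gluing gives a walk across $B$ from $a$ to $b$ that fits $\alpha+\beta+(1,0)$. If (E) holds and $P$ jumps in $B$, completeness shows that the weight of $P$ on $B$ arises from such a pair.

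Cut each sorted list into *buckets* of $M$ entries, the last one possibly smaller. We treat pairs inside a bucket explicitly, and all other pairs in bulk.

- Let $C[a,b]$ contain the sums $\alpha+\beta+(1,0)$ of the pairs as above that lie in a common bucket. If $a=b$, add the weight $(0,|B|_a)$.
- For each bucket $\rho$ that is not the first of its cell, let $U[a,\rho]$ contain the weights of the $F$-entries with state $a$ in $\rho$. Let $V[\rho,b]$ contain the weights of the $G$-entries with state $b$ in the earlier buckets of the same cell.

Discarding inadmissible weights as usual, compute
$$Y[\rho]=\bigcup_a\bigl(S[a]+U[a,\rho]\bigr),$$
$$S'[b]=\bigcup_a\bigl(S[a]+C[a,b]\bigr)\ \cup\ \bigcup_\rho\bigl(Y[\rho]+V[\rho,b]+(1,0)\bigr).$$
These formulas account exactly for the walks without a jump in $B$ and for the pairs in which the $G$-entry precedes the $F$-entry. So $S'$ has the required properties at the right end of $B$.

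*§ The result and complexity.* A group has $O(\sigma X_B)$ entries. It therefore has $O(\sigma X_BM)$ pairs inside buckets, which is $\tilde O(\sigma n)$ in expectation. Each bucket $\rho$ follows a full bucket, so there are $O(\sigma X_B/M)$ of them, which is $\tilde O(\sigma)$ in expectation.

We store all sets as bit vectors of length $O(k\lambda)=O(n/\sigma)$, and we obtain each $V[\rho,b]$ from its predecessor by adding the entries of one bucket. There are $\tilde O(\sigma^2)$ sets and sumsets in expectation, each taking $\tilde O(n/\sigma)$ time. Thus a group takes $\tilde O(\sigma n)$ expected time, and all groups together take $\tilde O(n^{3/2})$.

We return the least cost in the final sets $S[a]$, or $\infty$ if they are empty. This is never smaller than $D(k)$, and it equals $D(k)$ if (E) holds. Abort a run, with result $\infty$, after four times the bound on its expected time. It then still succeeds with probability at least $1/2$. The minimum over $O(\log n)$ independent runs proves item 2. ∎

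We next show that the exponent in item 2 is tied to triangle detection.

**Theorem 4.** *Given a simple graph with $N$ vertices, we can construct in $O(N^2)$ time a word $w$ with $\sigma=4N$ letters, length at most $48N^2$ and $\iota(w)\ge N+1$, such that the graph has a triangle if and only if $\operatorname{del}(w,N+1)=9N-9$.*

*Proof.* *§ From triangles to paths.* We use the acyclic graph of [15]. It has vertices $(i,e)$ for $i\in[1:N]$ and $e\in[1:4]$. Its arcs are $(i,e)\to(i+1,e)$ for $e\in\{1,4\}$ and $i<N$, and $(i,e)\to(i',e+1)$ whenever $e\le3$ and $i,i'$ are adjacent in the given graph.

A path from $(1,1)$ to $(N,4)$ that leaves the first layer at $i$ and enters the fourth at $i'$ has $N+2+i-i'$ arcs. So a path with exactly $N+2$ arcs exists if and only if there is a triangle. Number the vertices $1,\dots,\sigma$ layer by layer, and let $k=N+1$. We must decide whether there is a path from $1$ to $\sigma$ with exactly $k+1$ arcs.

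*§ The word.* Let $\operatorname{In}(v)$ be the set of in-neighbours of $v$. For $Z\subseteq\Sigma$, let $\langle Z\rangle$ list $Z$ in increasing order. Define
$$L_v=\langle\Sigma\setminus\operatorname{In}(v)\rangle,\qquad R_v=\langle\Sigma\setminus\{v\}\rangle,\qquad g_v=L_v\,v\,v\,\langle\operatorname{In}(v)\rangle\,R_vR_v,$$
$$w=R_1R_1\;g_2\cdots g_{\sigma-1}\;L_\sigma.$$
Each $g_v$ contains every letter exactly three times. Hence $n\le3\sigma^2$ and $\iota(w)\ge\sigma-2\ge k$.

Let $\psi(i)$ count the displayed factors $L_v$ and $R_v$ that end at or before position $i$, so that $\psi(n)=3\sigma-3$. Writing $[\cdot]$ for the indicator of a condition, put
$$\theta_a(i)=|w[1]\cdots w[i]|_a+2[a=1]-\psi(i).$$

All $\theta_a$ are $0$ at the left end of $g_v$. Inside $L_v$ they lie in $\{0,1\}$. At the end of $L_v$ they are $-1$ on $\operatorname{In}(v)$ and $0$ elsewhere. The factor $vv$ raises $\theta_v$ to $2$, and $\langle\operatorname{In}(v)\rangle$ returns the negative values to $0$. Finally, $R_vR_v$ lowers $\theta_v$ to $0$, while the other values stay in $\{0,1\}$ and end at $0$. The prefix $R_1R_1$ and the suffix $L_\sigma$ behave in the same way. Consequently:

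- We always have $-1\le\theta_a(i)\le2$.
- If $\theta_a(i)=-1$ and $\theta_b(i)=2$, then $a\to b$ is an arc.
- We have $\theta_a(0)=2$ exactly for $a=1$, and $\theta_a(n)=-1$ exactly for $a\in\operatorname{In}(\sigma)$.

*§ Correctness.* Take a full walk with states $a_i$, weight $(j,c)$ and prefix weights $(j_i,c_i)$. Consider
$$\Psi(i)=c_i+3j_i-\psi(i)-\theta_{a_i}(i).$$
This value changes only at jumps. A jump from $a$ to $b$ at position $i$ increases it by
$$3-[w[i]=b]+\theta_a(i-1)-\theta_b(i-1)\;=\;3-[w[i]=a]+\theta_a(i)-\theta_b(i).$$
If $a=b$, the increase is at least $2$. If $a\ne b$, one of the two indicators vanishes. So the increase is nonnegative, and it is zero only if $a\to b$ is an arc. Therefore
$$c+3j\ \ge\ \psi(n)-\theta_{a_0}(0)+\theta_{a_n}(n)\ \ge\ 3\sigma-6.$$
It follows that $D(k)\ge3\sigma-6-3k=9N-9$. Equality forces a walk that starts in state $1$, makes exactly $k$ jumps along arcs, and ends in $\operatorname{In}(\sigma)$. This gives the required path.

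Conversely, suppose such a path exists. Start in state $1$, and jump to each inner vertex $v$ of the path at the second letter of the displayed factor $vv$ of $g_v$. These positions increase along the path, and each jump leaves $\Psi$ unchanged. So $D(k)=9N-9$, and Lemma 5 completes the proof. ∎

**Remark 1.** An algorithm for lowering the index in $O(n^{3/2-\varepsilon})$, $O(nk^{1-\varepsilon})$ or $O(n\sigma^{1-\varepsilon})$ time would thus detect triangles in truly subcubic time. If it were combinatorial, it would yield a truly subcubic combinatorial algorithm for Boolean matrix multiplication [19], which is conjectured not to exist. As usual, "combinatorial" is an informal term; here it excludes fast matrix multiplication but allows the Fourier transform. Without any such restriction, an $\tilde O(n)$-time algorithm would detect triangles in $\tilde O(N^2)$ time.

### 4.3 Substitutions

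Theorem 3 covers lowering the index by substitutions, so it remains to raise it. The cuts must now be at distance at least $\sigma$ from each other. Lagrangian relaxation has been used for separation constraints of this kind in [14]. We encode them by heavy intervals, so that Lemma 4 applies.

**Theorem 5.** *Let $\iota(w)<k\le K=\lfloor n/\sigma\rfloor$ and $r=K-k+1$. Then $\operatorname{sub}(w,k)$ can be computed deterministically in $O(n\log(2+k/r))$ time. This is always $O(n\log k)$, and it is $O(n)$ if $k\le(1-\varepsilon)n/\sigma$ for a fixed $\varepsilon>0$.*

*Proof.* *§ The reduction.* Substitutions can make a factor $v$ contain all letters if and only if $|v|\ge\sigma$. In that case exactly $\sigma-|\operatorname{alph}(v)|$ of them are needed, since repeated occurrences can be overwritten.

Call a subset of $[\sigma:n-\sigma]$ *spread* if its elements differ pairwise by at least $\sigma$. Spread sets of size $s'$ exist for all $s'\le K-1$. Let $H_0(s')$ be the largest number of repetition intervals hit by such a set. Put $s=k-1\ge1$. By Theorem 1 and (1),
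$$\operatorname{sub}(w,k)=s\sigma-H_0(s).$$

Form an interval system on the points $[\sigma:n-\sigma]$, with capacities $0$. It has one copy of each repetition interval, and $n$ copies of each *window* $[x:x+\sigma-1]$ with $x\in[1:n-\sigma]$. All intervals are intersected with the set of points, and empty ones are dropped. Thus $m\le2n$ and $W\le n^2$.

Each point lies in exactly $\sigma$ windows. So at most $s'$ points hit at most $\sigma s'$ windows, with equality exactly for spread sets of size $s'$. One window outweighs all repetition intervals together. Hence
$$H(s')=n\sigma s'+H_0(s')\qquad\text{for }0\le s'\le K-1.\tag{2}$$
By Lemma 2, it suffices to compute $\operatorname{opt}(s)$.

*§ Locating the multiplier.* If $\lambda$ maximises $A(\lambda)-s_1\lambda$, then Lemma 2 gives
$$H(s_2)\le H(s_1)+(s_2-s_1)\lambda\qquad\text{for all }s_2\in\mathbb N_0.\tag{3}$$
Let $\lambda^*$ be the largest maximiser for $s$. Applying (3) with $s_1=s$ and $s_2=0$ gives $\lambda^*\le H(s)/s\le n\sigma+\sigma$.

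As $A$ is integer-valued, $A(\lambda^*+1)-A(\lambda^*)\le s-1$. By concavity there is thus a maximiser $\lambda'\le\lambda^*$ for $s-1$. Apply (3) to $\lambda'$ with $s_1=s-1$ and $s_2=K-1$, so that $s_2-s_1=r$. Together with (2) and $0\le H_0<n$, this gives $\lambda^*\ge n\sigma-n/r$. So $\lambda^*$ lies between
$$\lambda_1=n\sigma-\lceil n/r\rceil\ \ge\ n\sigma/2\qquad\text{and}\qquad\lambda_2=n\sigma+\sigma.$$

*§ The result and complexity.* Compute the slice $[\lambda_1,\lambda_2]$ in $O(n)$ time. By (S1) and concavity, its number of copies is at most
$$(\lambda_2-\lambda_1)\frac{A(\lambda_1)}{\lambda_1}\le\bigl(\sigma+\lceil n/r\rceil\bigr)\frac{2n}{\sigma}=O(nK/r).$$
It has $O(n)$ points and intervals, and $K/r\le1+k/r$. Lemma 4 and (S3) therefore give $\operatorname{opt}(s)$ in $O(n\log(2+k/r))$ time. Finally, $k\le(1-\varepsilon)n/\sigma$ implies $r\ge\varepsilon n/\sigma$, and so $k/r\le1/\varepsilon$. ∎

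## 5 Extensions, Conclusions and Future Work

The edit distance to $k$-universality can be computed in linear time. Lowering the index has worst-case exponent $3/2$ for combinatorial algorithms, assuming the conjecture in Remark 1. Lemmas 2 and 4 also apply outside the setting of words: given $m$ intervals with sorted endpoints and a number $s$, they find in $O(m)$ time how many of the intervals can be hit by $s$ points.

Three questions remain open. First, Theorem 5 retains a logarithmic factor when $k=(1-o(1))n/\sigma$, and we do not know whether it is necessary. Second, we do not know whether the index can be lowered in $\tilde O(n\sigma)$ time, which would match Remark 1 in terms of $\sigma$ as well. Third, it would be interesting to derandomise the $\tilde O(n^{3/2})$-time algorithm, or to lower its exponent by fast matrix multiplication.
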